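\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\md}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Noncongruence cusp forms and Ap\'ery numbers modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Yi and Zhang have just shown that a positive proportion of primes are ordinary for Ramanujan's $\Delta$. We prove an analogue, in every weight, for the noncongruence cusp forms on cyclic covers which are defined by a modular unit and totally ramified at infinity: such a form is not annihilated by $U_p$ modulo $p$ for a positive proportion of primes $p$. In the same way, the Ap\'ery numbers and Zagier's sporadic sequences, evaluated modulo $p$ at any nonintegral rational argument, are nonzero for a positive proportion of primes. For arguments with large denominator, we obtain a version for all holonomic integer sequences of exponential growth.
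\end{abstract}

\section{Introduction}

Given $x \in \Q$ and a prime $p$ not dividing its denominator, write $\langle x \rangle_p$ for the residue of $x$ in $\{0,1,\ldots,p-1\}$. Beukers \cite{beukers} proved that the Ap\'ery numbers
\begin{equation*}
  A(n) = \sum_{k=0}^{n} \binom{n}{k}^2 \binom{n+k}{k}^2
\end{equation*}
satisfy, for odd $p$,
\begin{equation}\label{eq:beukers}
  A(\langle -\tfrac12 \rangle_p) \equiv \alpha_p \pmod{p},
\end{equation}
where $\eta(2\tau)^4\eta(4\tau)^4 = \sum \alpha_n q^n$ and $q = e^{2\pi i \tau}$. So the left-hand side is nonzero modulo $p$ exactly when $p$ is \emph{ordinary} for this newform of weight $4$. For newforms of weight $2$ or $3$, ordinary primes are supplied by the Weil bound and Galois representations, see \cite{gee}. That argument fails in higher weight, where even the infinitude of ordinary primes was long open \cite[Section~1.1]{bcgnt}. Calegari, Dimitrov and Tang \cite[Section~15.5]{cdt} connected the problem with the denominators of Eichler integrals. Very recently, Wang, Yi and Zhang \cite{wyz} showed that the ordinary primes for $\Delta = \eta^{24}$ have lower density greater than $1/500$.

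When $-1/2$ in \eqref{eq:beukers} is replaced by another fraction, the newform gives way to a form
\begin{equation}\label{eq:f}
  f(\tau) = \sum_{n} a_n q^{n/N}
\end{equation}
on what is in general a noncongruence subgroup. The question then becomes whether
\begin{equation}\label{eq:question}
  f | U_p := \sum_{n} a_{pn} q^{n/N} \not\equiv 0 \pmod{p}
\end{equation}
holds for infinitely many $p$. The operator $U_p$, which underlies the congruences of Atkin and Swinnerton-Dyer \cite{asd}, \cite{scholl}, reduces modulo $p$ to the Cartier operator on a Kuga--Sato variety. For cusp forms, an affirmative answer is therefore predicted by the weak ordinarity conjecture \cite{ms}. In weight $2$, it follows from work of the Chudnovskys \cite{cc}. We know of no general result for noncongruence forms of weight at least $4$. Such forms have no useful Hecke theory, and their coefficients have unbounded denominators \cite{cdt-ubd}, whereas \cite{wyz} depends on integral $q$-expansions.

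We prove two kinds of results. In Section~\ref{sec:modular}, we answer the question, in every weight and with positive density, for the cusp forms on a class of cyclic covers of modular curves. This class contains the cyclic quotients of the Fermat curves of prime power degree. We also treat the Ap\'ery numbers and Zagier's sporadic sequences at every nonintegral rational argument. In Section~\ref{sec:holonomic}, we dispense with modularity altogether, at the price of assuming that the argument has a large denominator. Section~\ref{sec:outlook} describes what remains open.

From \cite{wyz} we take the strategy of forming a determinant from the powers of a primitive, showing that it is nonzero with Shidlovsky's lemma, and playing its size against its divisibility by a small prime (the prime $2$ in their case). The additional point here is that, once a suitable fractional power of a modular function is split off, the primes responsible for the unbounded denominators become the source of that divisibility.

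\section{Noncongruence forms and sporadic sequences}\label{sec:modular}

\subsection{The nonvanishing results}

Let $\Gamma$ be the group $\Gamma_1$ of some level, and $\HH$ the upper half-plane. A \emph{modular unit} is a modular function without zeros or poles in $\HH$. Densities are natural densities within the set of primes. We begin with the result for cusp forms.

\begin{theorem}\label{thm:cusp}
Let $u = q^e + \cdots \in \Z((q))$ be a modular unit on $\Gamma$, and let $N \geq 2$ be coprime to $e$. Let $h \in \Z((q))$ be a weakly holomorphic modular form of weight $k \geq 2$ on $\Gamma$. Suppose that
\begin{equation*}
  f = u^{1/N} h
\end{equation*}
is a nonzero cusp form on the subgroup of $\Gamma$ fixing $u^{1/N}$. Then the primes $p \nmid N$ for which \eqref{eq:question} holds have positive lower density.
\end{theorem}

The coefficients of $f$ lie in $\Z[1/N]$, so \eqref{eq:question} makes sense. The condition $\gcd(e,N)=1$ says that the cover defined by $u^{1/N}$ is totally ramified at infinity.

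\begin{example}
Let $4 \mid k$, and let $x = e/N$ be a reduced fraction with $N \geq 2$ and $0 < x < k/4$. Taking $u = (\Delta(2\tau)/\Delta(\tau))^e$ and $h = \eta(\tau)^{4k}/\eta(2\tau)^{2k}$, we see that Theorem~\ref{thm:cusp} applies to
\begin{equation*}
  f(\tau) = \eta(\tau)^{4k-24x}\,\eta(2\tau)^{24x-2k} = q^x \bigl(1 + (24x-4k)q + \cdots\bigr).
\end{equation*}
Since $f^N$ has integer coefficients, Gauss' lemma shows that $f$ has unbounded denominators whenever $N \nmid 24$. In these cases $f$ is not modular for any congruence subgroup.
\end{example}

\begin{example}
The Fermat curves are the covers of the $\lambda$-line obtained by adjoining roots of $\lambda$ and $1-\lambda$. If the degree is a prime power, then every cyclic subcover is totally ramified at one of the three cusps. After moving that cusp to infinity, we may take $u = (\lambda(2\tau)/16)^a (1-\lambda(2\tau))^b$. So Theorem~\ref{thm:cusp} applies to every nontrivial character of the covering group.
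\end{example}

Zagier's six sporadic sequences \cite{zagier} are the solutions of
\begin{equation}\label{eq:rec}
  (n+1)^2 C(n+1) = (an^2+an+b)\,C(n) - cn^2\,C(n-1), \qquad C(0)=1,
\end{equation}
with $(a,b,c)$ equal to $(7,2,-8)$, $(9,3,27)$, $(10,3,9)$, $(11,3,-1)$, $(12,4,32)$ or $(17,6,72)$. The second result concerns these and the Ap\'ery numbers.

\begin{theorem}\label{thm:apery}
Let $C(n)$ be the Ap\'ery numbers $A(n)$ or one of the six sporadic sequences. For every $x \in \Q \setminus \Z$, the primes $p$ such that
\begin{equation*}
  C(\langle -x \rangle_p) \not\equiv 0 \pmod{p}
\end{equation*}
have positive lower density.
\end{theorem}

Both theorems rest on a criterion for power series, given in Section~\ref{sec:det}, which we verify in the modular case in Section~\ref{sec:param}.

\subsection{A determinant criterion}\label{sec:det}

Let $\theta = t \frac{\md}{\md t}$, and let
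\begin{equation*}
  y = \sum_{n \geq 0} C(n) t^n \in \Z[[t]]
\end{equation*}
be a nonzero convergent series which is holonomic. Let $L \in \Q[t][\theta]$ be an operator of minimal order $r$ with $Ly=0$. For $x \in \Q$ with denominator $N \geq 2$, put
\begin{equation}\label{eq:g}
  g = \sum_{n \geq 0} \frac{C(n)}{n+x} t^n, \qquad \text{so that} \quad (\theta + x) g = y.
\end{equation}
The set of primes to be studied is
\begin{equation*}
  \mathcal{P}(y,x) = \{ p \nmid N : p \nmid C(n) \text{ for some } n \equiv -x \bmod p \}.
\end{equation*}

Let $V$ be the $\Q(t)$-span of $y, \theta y, \ldots, \theta^{r-1} y$. We call $x$ \emph{exact} if $g \in V$. This can be tested with the adjoint operator $L^*$, where $*$ is the anti-automorphism fixing $t$ and sending $\theta$ to $-\theta$.

\begin{lemma}\label{lem:adjoint}
The number $x$ is exact if and only if
\begin{equation}\label{eq:adjoint}
  L^*(\rho\, t^x) = t^x
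\end{equation}
for some $\rho \in \Q(t)$.
\end{lemma}

\begin{proof}
The operator $\theta+x$ is injective on Laurent series. Hence, for $S \in \Q(t)[\theta]$ of order less than $r$, we have $g = Sy$ if and only if $1-(\theta+x)S$ annihilates $y$, that is, equals $\rho L$ for some $\rho \in \Q(t)$. Given $\rho$, division with remainder yields $1-\rho L = (\theta+x)S + \sigma$ with $\sigma \in \Q(t)$. Applying the adjoint of this identity to $t^x$, we get $t^x - L^*(\rho t^x) = \sigma t^x$. So $\sigma = 0$ is equivalent to \eqref{eq:adjoint}.
\end{proof}

For $j \geq 0$, let $V_j$ be the $\Q(t)$-span of the monomials of degree $j$ in $y, \theta y, \ldots, \theta^{r-1}y$. Let $r_j$ be its dimension and $B_j$ a basis consisting of such monomials. Let $\kappa \geq 1$ bound the degrees of the coefficients of $L$, and let $P \in \Q[t]$ be the leading coefficient. The series $F_e = P^e \theta^e y$ satisfy $F_{e+1} = P\,\theta F_e - e(\theta P) F_e$. By induction,
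\begin{equation}\label{eq:degree}
  P^e \theta^e y = \sum_{i<r} Q_{e,i}\, \theta^i y \qquad \text{with } Q_{e,i} \in \Q[t], \quad \deg Q_{e,i} \leq \kappa e.
\end{equation}

Fix $J \geq 1$ and put $m = r_0 + r_1 + \cdots + r_J$. Suppose that the $m$ series
\begin{equation}\label{eq:family}
  g^j \beta \qquad (0 \leq j \leq J, \ \beta \in B_{J-j})
\end{equation}
are linearly independent over $\Q(t)$. For $d \geq 1$, consider the $M = md$ series
\begin{equation}\label{eq:columns}
  t^i g^j \beta \qquad (0 \leq i < d, \ 0 \leq j \leq J, \ \beta \in B_{J-j}).
\end{equation}
The nonzero elements of their $\Q$-span have exactly $M$ different orders $n_1 < \cdots < n_M$ at $t=0$. From now on, implied constants may depend on everything except $d$.

Shidlovsky's lemma \cite[Theorem~3.2.8]{cdt} states the following. If $m$ power series are linearly independent over $\Q(t)$ and their span is closed under differentiation, then a nonzero combination of them with polynomial coefficients of degree less than $d$ vanishes to order at most $md+O(1)$. By \eqref{eq:g}, it applies to \eqref{eq:family}, and so
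\begin{equation}\label{eq:shid}
  n_M \leq md + O(1).
\end{equation}

Form the $M \times M$ matrix whose columns list the coefficients of $t^{n_1}, \ldots, t^{n_M}$ in the series \eqref{eq:columns}, and let $\delta_d$ be the absolute value of its determinant. If $T$ is the matrix expressing \eqref{eq:columns} in a basis of the form $t^{n_i} + O(t^{n_i+1})$, then $\delta_d = |\det T|$. This shows that $\delta_d \neq 0$. It also shows that $\delta_d$ does not change if we multiply all the series by the same series $1+O(t)$, or expand them in another parameter $q = t + O(t^2)$.

\begin{proposition}\label{prop:criterion}
Suppose that the series \eqref{eq:family} are linearly independent over $\Q(t)$, and that
\begin{equation}\label{eq:criterion}
  \limsup_{d \to \infty} \frac{\log \delta_d}{d^2} < \frac{(m-r_J)^2}{4\kappa r_J} \log N.
\end{equation}
Then $\mathcal{P}(y,x)$ has positive lower density.
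\end{proposition}

\begin{proof}
We first show that $\delta_d$ is divisible by a high power of $N$. Let $R$ be the ring of rational numbers with denominator coprime to $N$. Then $1/x \in NR$ and $g \in R[[t]]$. Expanding $1/(n+x)$ as a geometric series gives, for every $s \geq 1$,
\begin{equation*}
  g \equiv \sum_{e=0}^{s-1} x^{-e-1} (-\theta)^e y \pmod{N^s R[[t]]}.
\end{equation*}
The term with index $e$ is divisible by $N^e$. Therefore $t^i g^j \beta$ is congruent modulo $N^s$ to an $R$-linear combination of the series
\begin{equation}\label{eq:products}
  t^i \beta\, (\theta^{e_1} y) \cdots (\theta^{e_j} y), \qquad e_1 + \cdots + e_j \leq s.
\end{equation}
By \eqref{eq:degree}, multiplying \eqref{eq:products} by $P^s$ gives a combination of monomials of degree $J$ in $y, \ldots, \theta^{r-1}y$, with polynomial coefficients of degree less than $d+\kappa s$. These finitely many monomials are expressed in the basis $B_J$ by rational functions that do not depend on $d$ or $s$. So the series \eqref{eq:products}, for all $i$, $j$ and $\beta$ together, span a $\Q$-vector space of dimension at most $r_J(d+\kappa s)+O(1)$. We now take
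\begin{equation*}
  s = \left\lfloor \frac{(m-r_J)d}{2\kappa r_J} \right\rfloor.
\end{equation*}
Our matrix is then of the form $T_1 + N^s T_2$, where $T_1$ and $T_2$ have entries in $R$, and $T_1$ has corank at least $(m-r_J)d/2 - O(1)$. By multilinearity of the determinant, $\delta_d \in N^v R$ with
\begin{equation}\label{eq:valuation}
  v \geq \frac{(m-r_J)^2}{4\kappa r_J}\, d^2 - O(d).
\end{equation}

Next, let $D$ be the least common denominator of the numbers $C(n)/(n+x)$ with $n \leq n_M$. By \eqref{eq:shid}, the corresponding integers $N(n+x)$ have absolute value at most $X = Nmd + O(1)$. They are coprime to $N$, hence so is $D$. A prime $p \leq \sqrt{X}$ contributes a factor of at most $X$ to $D$. A prime $p > \sqrt{X}$ divides $D$ at most once, and only if $p \in \mathcal{P}(y,x)$. Writing $\pi_{\mathcal{P}}$ for the counting function of $\mathcal{P}(y,x)$, we obtain
\begin{equation}\label{eq:D}
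  \log D \leq \bigl(\pi_{\mathcal{P}}(X) + \sqrt{X}\bigr) \log X.
\end{equation}

Finally, $D^{JM}\delta_d$ is a positive integer divisible by $N^v$, and so
\begin{equation*}
  Jmd \log D \geq v \log N - \log \delta_d.
\end{equation*}
By \eqref{eq:criterion} and \eqref{eq:valuation}, the right-hand side is $\gg d^2$ for all large $d$. With \eqref{eq:D}, this gives $\pi_{\mathcal{P}}(X) \gg X/\log X$. The values of $X$ have bounded gaps as $d$ varies, so the claim follows.
\end{proof}

\subsection{Modular parametrizations}\label{sec:param}

We call the pair $(y,x)$ \emph{modular} if there is a modular function $t(\tau) \in q+q^2\Z[[q]]$ on $\Gamma$ with the following properties:
\begin{enumerate}
\item[(i)] $y(t(\tau))$ extends to a meromorphic modular form of some weight $w \geq 0$ on $\Gamma$;
\item[(ii)] $t^{1/N}$ extends to a meromorphic function on $\HH$;
\item[(iii)] the following form of weight $w+2$ is holomorphic on $\HH$:
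\begin{equation}\label{eq:fty}
  f = t^x y\, \frac{q}{t} \frac{\md t}{\md q}.
\end{equation}
\end{enumerate}
For $x=1/2$, the construction \eqref{eq:fty} is the one behind the congruences in \cite{beukers} and \cite{sb}. By \eqref{eq:g}, the function $t^x g$ is a primitive of $2\pi i f\,\md\tau$. Hence $g$ is meromorphic in the disc $|q|<1$, as are all $\theta^i y$.

Let $\mathcal{M}$ be the field of modular functions on $\Gamma$, a finite extension of $\C(t)$. Recall from \cite[Proposition~21]{zagier123} that $y$ satisfies a linear differential equation of order $w+1$ over $\mathcal{M}$, whose solutions are spanned by $y, \tau y, \ldots, \tau^w y$. In particular, (i) implies that $y$ is holonomic.

\begin{lemma}\label{lem:trans}
If $(y,x)$ is modular and $x$ is not exact, then $g$ is transcendental over $\Q(t,y,\theta y,\ldots)$.
\end{lemma}

\begin{proof}
The monodromy of the differential module $\mathcal{M}[\theta]y$ over $\mathcal{M}$ is the $w$th symmetric power representation of $\Gamma$, which is irreducible on every subgroup of finite index. So this module remains simple over each finite extension of $\mathcal{M}$. Regard it as a module over $\C(t)$. After extending scalars to a Galois closure of $\mathcal{M}$, it becomes the direct sum of its conjugates. It is therefore semisimple, and so is its submodule $V_\C = \C(t)V$.

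Let $\mathcal{K}$ be the Picard--Vessiot field of $V_\C \oplus \C(t)t^x$, realized by germs at a point near $t=0$. Its differential Galois group is reductive. Consequently, every finite-dimensional differential $\C(t)$-submodule of $\mathcal{K}$ is semisimple \cite[Corollary~1.38 and Section~2.4]{vdps}.

Suppose that $G = t^x g$ is algebraic over $\mathcal{K}$. As $\theta G = t^x y$ lies in $\mathcal{K}$, the function $G$ differs from its normalized trace by a constant, and so $G \in \mathcal{K}$. Since $g \notin V$ and all our series have rational coefficients, we have $G \notin t^x V_\C$. The submodule $t^x V_\C$ of $t^x V_\C + \C(t)G$ thus has a complement $\C(t)(G-F)$ with $F \in t^x V_\C$. Now $\theta(G-F)$ lies in both summands, so $G-F$ is a nonzero constant. This is impossible, because $G-F \in t^x\C((t))$ and $x \notin \Z$.
\end{proof}

\begin{proposition}\label{prop:modular}
If $(y,x)$ is modular and $x$ is not exact, then $\mathcal{P}(y,x)$ has positive lower density.
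\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans}, the series \eqref{eq:family} are linearly independent for every $J$. It remains to verify \eqref{eq:criterion} when $J$ is large.

Since $t$ has no pole at infinity, Riemann--Roch allows us to write $t = t_1/t_0$, where $t_0$ and $t_1$ are holomorphic modular forms and $t_0 = 1+O(q)$. Their coefficients grow polynomially. So there are constants $K, \nu \geq 1$, independent of $J$, such that
\begin{equation*}
  |t_0|,\ |t_1| \leq K(1-|q|)^{-\nu} \qquad \text{for } |q|<1.
\end{equation*}
The series \eqref{eq:family} are meromorphic for $|q|<1$ and holomorphic at $q=0$. Choose a polynomial $Q(q)$ with $Q(0)=1$ that clears their poles in $|q| \leq 1-1/m$. We may compute $\delta_d$ from the $q$-expansions of
\begin{equation*}
  Q\, t_0^{d} \cdot t^i g^j \beta = t_0^{d-i} t_1^i \cdot Q g^j \beta.
\end{equation*}
On $|q| \leq 1-1/m$, these functions are holomorphic and $O((Km^\nu)^d)$. Since $m \geq 2$, we have $(1-1/m)^{-m} \leq 4$. By Cauchy's inequality and \eqref{eq:shid}, every entry of the matrix is $O((4Km^\nu)^d)$. Hence
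\begin{equation}\label{eq:arch}
  \limsup_{d \to \infty} \frac{\log \delta_d}{d^2} \leq m \log(4Km^\nu).
\end{equation}

The numbers $r_j \geq 1$ form the Hilbert function of the graded $\Q(t)$-algebra $\bigoplus_j V_j$, which is generated in degree one. They agree for large $j$ with a polynomial, of degree $\mu$ say. As $J \to \infty$, we therefore have $m/r_J \sim J/(\mu+1)$ and $\log m \sim (\mu+1)\log J$. The right-hand side of \eqref{eq:arch} has order $m \log J$, while that of \eqref{eq:criterion} has order $mJ$. So Proposition~\ref{prop:criterion} applies once $J$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cusp}}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Choose integers $a$ and $b$ with $ae+bN=1$. With $j(\tau)$ the modular invariant, put
\begin{equation*}
  t = u^a j(\tau)^{-bN} \in q+q^2\Z[[q]].
\end{equation*}
Then $t^{1/N} = u^{a/N} j(\tau)^{-b}$ is meromorphic on $\HH$. Let $x = n_0/N$ be the leading exponent of $f$. We have $n_0 \equiv e$, hence $an_0 \equiv 1$, modulo $N$. It follows that $x$ has denominator $N$, and that
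\begin{equation*}
  y = t^{-x} f \left(\frac{q}{t}\frac{\md t}{\md q}\right)^{-1}
    = u^{(1-an_0)/N} j(\tau)^{bn_0}\, h \left(\frac{q}{t}\frac{\md t}{\md q}\right)^{-1}
\end{equation*}
is a meromorphic modular form of weight $w=k-2$ on $\Gamma$ which lies in $\Z[[q]] = \Z[[t]]$. So $(y,x)$ is modular, and \eqref{eq:fty} is our form $f$.

We claim that $x$ is not exact. Suppose that $g = Sy$ with $S \in \Q(t)[\theta]$. The operator $(\theta+x)S-1$ annihilates $y$, and hence each translate $y(\gamma\tau)$ with $\gamma \in \Gamma$. These translates span the functions $\varphi(\tau)y$, where $\varphi$ is a polynomial of degree at most $w$. Therefore
\begin{equation*}
  \Phi_\varphi = t^x S(\varphi y) \qquad \text{satisfies} \qquad \md\Phi_\varphi = 2\pi i\, \varphi f\, \md\tau.
\end{equation*}
In particular, $\Phi_\varphi$ is holomorphic on $\HH$. Let $\Gamma'$ be the subgroup fixing $u^{1/N}$. For $\gamma \in \Gamma'$ we have $\Phi_\varphi(\gamma\tau) = \Phi_{\varphi|\gamma}(\tau)$, with the slash operator in weight $-w$. So, for any base point $\tau_0 \in \HH$,
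\begin{equation*}
  2\pi i \int_{\tau_0}^{\gamma\tau_0} \varphi f\, \md\tau = \Phi_{\varphi|\gamma}(\tau_0) - \Phi_\varphi(\tau_0).
\end{equation*}
This says that the period cocycle of $f$ is a coboundary. But the Eichler--Shimura map is injective on the cusp forms of any subgroup of finite index \cite[Theorem~8.4]{shimura}. Hence $f=0$, a contradiction.

By Proposition~\ref{prop:modular}, the set $\mathcal{P}(y,x)$ has positive lower density. To identify it, put $z = q^{1/N}$ and $\xi = t^{1/N} \in z+z^2\Z[1/N][[z]]$. Then \eqref{eq:fty} reads
\begin{equation*}
  \sum_n a_n z^n\, \frac{\md z}{z} = \sum_{n \geq 0} C(n)\, \xi^{Nn+n_0}\, \frac{\md \xi}{\xi}.
\end{equation*}
Over $\mathbb{F}_p$, a formal differential $\sum b_n z^n\, \md z/z$ is exact if and only if $b_n=0$ for all $n$ divisible by $p$. Exactness does not depend on the parameter. So, for $p \nmid N$, we have \eqref{eq:question} if and only if $p \in \mathcal{P}(y,x)$.
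\end{proof}

\subsection{Proof of Theorem \ref{thm:apery}}

Here the form \eqref{eq:fty} may have poles at the cusps, so we rule out exactness by means of the recurrence instead.

\begin{proof}[Proof of Theorem \ref{thm:apery}]
For the Ap\'ery numbers, the parametrization
\begin{equation*}
  t = \left(\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)}\right)^{12}, \qquad
  y = \frac{\eta(2\tau)^7\eta(3\tau)^7}{\eta(\tau)^5\eta(6\tau)^5}
\end{equation*}
is given in \cite{beukers}. For the six sporadic sequences, Zagier \cite{zagier} lists a modular unit $t \in q+q^2\Z[[q]]$ for which $y$ is a holomorphic modular form of weight $1$. (A factor $(-1)^n$ in the sequence is absorbed by changing the signs of $t$ and $q$.) In all seven cases, $(y,x)$ is thus modular for every $x \in \Q \setminus \Z$.

The differential operators for $A(n)$ and for \eqref{eq:rec} are, respectively,
\begin{align*}
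  L &= \theta^3 - t(2\theta+1)(17\theta^2+17\theta+5) + t^2(\theta+1)^3, \\
  L &= \theta^2 - t(a\theta^2+a\theta+b) + ct^2(\theta+1)^2.
\end{align*}
Their order $r=w+1$ is minimal, because any annihilator of $y$ also annihilates $\tau y, \ldots, \tau^w y$. From $(t^i\varphi(\theta))^* = t^i\varphi(-\theta-i)$ we find that $L^* = (-1)^r L$.

Suppose that $\rho \in \Q(t)$ satisfies \eqref{eq:adjoint}. The operator $L$ has two singularities in $\C^\times$. Its local exponents there are $0,\frac12,1$ in the first case and $0,0$ in the second. None of them is a negative integer, so a pole of $\rho$ anywhere in $\C^\times$ would be a pole of $L(\rho t^x)$. Hence $\rho$ is a nonzero Laurent polynomial. For $n \in \Z$, and with $c=1$ in the first case,
\begin{equation*}
  L(t^{x+n}) = (x+n)^r\, t^{x+n} + (\cdots)\, t^{x+n+1} + c\,(x+n+1)^r\, t^{x+n+2}.
\end{equation*}
The two outer coefficients are nonzero since $x \notin \Z$. So the lowest and the highest term of $\rho$ produce two different powers of $t$ in $L(\rho t^x)$, contrary to \eqref{eq:adjoint}.

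By Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:modular}, the set $\mathcal{P}(y,x)$ has positive lower density. All seven sequences satisfy the Lucas congruences
\begin{equation}\label{eq:lucas}
  C(n_0+pn_1) \equiv C(n_0)\,C(n_1) \pmod{p} \qquad (0 \leq n_0 < p)
\end{equation}
for every prime $p$, by Gessel \cite{gessel} and by Malik and Straub \cite{malik}. Thus $p \in \mathcal{P}(y,x)$ implies that $p \nmid C(\langle -x \rangle_p)$.
\end{proof}

\section{Holonomic sequences}\label{sec:holonomic}

Modularity was needed for the bound \eqref{eq:arch}, which made \eqref{eq:criterion} hold for every $N \geq 2$. If $N$ is large, the trivial bound suffices. This gives a statement which applies, for instance, to the diagonal of any rational function with an integral expansion, provided that the diagonal is not a polynomial.

\begin{theorem}\label{thm:holonomic}
Let $C(n)$ be a holonomic sequence of integers which grows at most exponentially and is not eventually zero. Then there is an $N_0$ with the following property. For each $x \in \Q$ with denominator at least $N_0$, the primes $p$ such that
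\begin{equation*}
  p \nmid C(n) \quad \text{for some } n \equiv -x \pmod{p}
\end{equation*}
have positive lower density. If $C(n)$ satisfies \eqref{eq:lucas} for all large $p$, then one may take $n = \langle -x \rangle_p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:holonomic}]
We first show that the exact $x$ have bounded denominators. At each point $\alpha \in \mathbb{P}^1(\C)$, the operator $L^*$ shifts the order of a function by a fixed integer, unless that order is a root of the indicial polynomial at $\alpha$. Let $\rho$ satisfy \eqref{eq:adjoint}. Its poles in $\C^\times$ then lie among the singularities of $L^*$, and their orders are bounded independently of $x$. Discard the finitely many classes $x \bmod \Z$ arising from the indicial roots at $0$ and $\infty$. For the remaining $x$, the orders of $\rho$ at $0$ and $\infty$ are fixed as well. So $\rho$ lies in a fixed finite-dimensional space, and \eqref{eq:adjoint} becomes a finite linear system with coefficients in $\Q[x]$.

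Suppose that this system is solvable for infinitely many values of $x$. Then it is solvable when $x$ is an indeterminate. As in the proof of Lemma~\ref{lem:adjoint}, we obtain
\begin{equation*}
  \sum_{n \geq 0} \frac{C(n)}{n+x} t^n = Sy \qquad \text{with } S \in \Q(x) \otimes_\Q \Q(t)[\theta].
\end{equation*}
The coefficients on the right have a common denominator in $\Q[x]$. This forces $C(n)=0$ for all large $n$, which we have excluded. So no $x$ with large denominator is exact.

For such $x$ we use Proposition~\ref{prop:criterion} with $J=1$, so that $r_J=r$ and $m=r+1$. The series \eqref{eq:family} are $y, \ldots, \theta^{r-1}y$ and $g$, and they are linearly independent. Choose $B \geq 1$ with $C(n)=O(B^n)$. By \eqref{eq:shid}, the entries of the matrix are $O((2B)^{md})$, and so
\begin{equation*}
  \limsup_{d \to \infty} \frac{\log \delta_d}{d^2} \leq (r+1)^2 \log(2B).
\end{equation*}
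Hence \eqref{eq:criterion} holds as soon as $N > (2B)^{4\kappa r(r+1)^2}$.
\end{proof}

\begin{example}
For a positive integer $z$, consider
\begin{equation*}
  C(n) = \sum_{k=0}^{n} \binom{n}{k}\binom{n+k}{k}\binom{2k}{k}^2 z^k.
\end{equation*}
Applying Lucas' theorem to each term shows that \eqref{eq:lucas} holds. So, for every $x$ whose denominator is large in terms of $z$, the truncated hypergeometric series
\begin{equation*}
  \sum_{k=0}^{p-1} \frac{(x)_k (1-x)_k (\frac12)_k^2}{k!^4} (-16z)^k \equiv C(\langle -x \rangle_p) \pmod{p}
\end{equation*}
is nonzero modulo $p$ for a positive proportion of primes.
\end{example}

\begin{remark}
Some restriction on $x$ is necessary in Theorem~\ref{thm:holonomic}. The central binomial coefficient $\binom{2n}{n}$ is always divisible by $2n-1$, so for this sequence no prime qualifies at $x=-1/2$. That value of $x$ is exact.
\end{remark}

\section{Outlook}\label{sec:outlook}

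Our results leave several questions open. First, Theorem~\ref{thm:cusp} does not reach all noncongruence subgroups. Total ramification is what provides the parameter $t^{1/N}$ in which $f\,\md q/q$ has integral coefficients, and we do not know a substitute even for unramified cyclic covers. Second, we do not control the residue class of $p$ modulo $N$. This matters because $U_p$ permutes the characters of the cover. Accordingly, \eqref{eq:question} shows that the Cartier operator does not kill $f$, but not that it is invertible, as the weak ordinarity conjecture would require. Third, does Theorem~\ref{thm:holonomic} hold for every nonintegral $x$ that is not exact? Proposition~\ref{prop:modular} gives this when $(y,x)$ is modular. Finally, the densities produced by our argument are small. For the Ap\'ery numbers at $x=1/2$ the true density is expected to be one, and this appears to be beyond the present method.

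\end{document}
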